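\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\head}[1]{\par\medskip\noindent{\bf\boldmath #1}\ }

\begin{document}

\noindent
{\Large\bf GENERALIZED SYMMETRY CLASSIFICATION\\[2mm]
OF NONLINEAR SCHR\"ODINGER EQUATIONS}

\vspace{3ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the local symmetries of all orders for the nonlinear equations
$i\psi_t+\Delta\psi+F(\psi,\psi^*)=0$, with arbitrary smooth $F$ and in every space dimension.
Symmetries other than Lie ones occur in exactly three cases: the one-dimensional cubic equation,
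a Schr\"odinger form of the Boussinesq equation, and holomorphic~$F$.
Even if $F$ depends on $t$ and $x$, a single symmetry of order greater than two forces
the space dimension to be one and the equation to be locally equivalent to one of the first two.
\end{abstract}

\section{Introduction}

The Lie symmetries of the equations
\begin{equation}\label{nls}
i\psi_t+\Delta\psi+F=0,\qquad \psi=\psi(t,x)\in\CC,\quad x=(x_1,\dots,x_n),\quad n\ge1,
\end{equation}
with $F=F(\psi,\psi^*)$ were completely classified by Nikitin and Popovych~\cite{NP}.
Later work added potentials. Popovych, Kunzinger and Eshraghi~\cite{PKE} treated
$F=f(|\psi|)\psi+V(t,x)\psi$ for $n=1$, and Kurujyibwami and Popovych~\cite{KP} did so for $n=2$.
These classifications concern point symmetries. They do not distinguish the integrable cubic
equation: its Lie algebra has the same dimension as that of a generic power nonlinearity.

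The aim of this paper is to remove the restriction to point symmetries. We allow symmetries that
depend on $t$, $x$ and derivatives of any order, and we allow $F=F(t,x,\psi,\psi^*)$.

The closest results on higher symmetries concern $n=1$. Mikhailov, Shabat and
Yamilov~\cite{MS,MSY} listed the autonomous second-order two-component systems that have infinite
hierarchies of conservation laws. Sanders and Wang~\cite{SW} classified the integrable homogeneous
polynomial ones. For cubic equations with variable coefficients, integrability tests have been
compared with reducibility to constant coefficients; see~\cite{GW,VPS}.
The two integrable equations that we obtain are classical. What we prove is that there are
no further symmetries and no further equations, without assuming a hierarchy, conservation laws,
polynomiality, homogeneity, independence of $t$ and $x$, or $n=1$.
In particular, in the class~\eqref{nls} one symmetry of order greater than two implies
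infinitely many. This principle, put forward by Fokas~\cite{Fo}, fails for general two-component
systems~\cite{BSW}.

We use two known tools. The first is the symbolic representation of Gel'fand and Dikii,
as developed by Sanders and Wang (see~\cite{MNW}); it is close to the resonance analysis of
Zakharov and Schulman~\cite{ZS}. We apply it at an arbitrary point of the jet space, so that
polynomiality becomes a conclusion. The second is the formal diagonalization of~\cite{MS,MSY}.
Here we keep its first error term, which allows us to include symmetries of low order.

Below, an asterisk denotes complex conjugation, subscripts of functions denote derivatives,
the indices $a,b$ run from $1$ to $n$, and $j,l$ take the values $1,2$ when they label components.
Repeated dummy indices are summed.

\section{Determining equations and equivalence transformations}

The function $F$ is smooth for $(t,x)$ in an open box $U\subset\R^{1+n}$ and $\psi$ in a connected
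open subset of~$\CC$. We call $F$ \emph{nonlinear} if for no $(t,x)$ is it affine in $(\psi,\psi^*)$.
We call it \emph{nonholomorphic} if for no $(t,x)$ does $F_{\psi^*}$ vanish identically in~$\psi$.

Put $\tau=it$, $w^1=u=\psi$, $w^2=v=\psi^*$, $f=F$ and $g=F^*$. Equation~\eqref{nls} and its
conjugate become
\[
w^l_\tau=\epsilon_l\Delta w^l+N^l,\qquad (\epsilon_1,\epsilon_2)=(1,-1),\quad (N^1,N^2)=(f,-g).
\]
A differential function is a smooth function of $t$, $x$ and finitely many $x$-derivatives $w^j_I$,
where $I$ is a multi-index. Let $D=(D_1,\dots,D_n)$ and $D_\tau$ be the total derivatives, the
latter taken by virtue of the system. Up to the usual equivalence~\cite[Ch.~5]{Ol}, a
\emph{generalized symmetry} is a differential function $Q$ such that $(Q^1,Q^2)=(Q,Q^*)$ solves
\begin{equation}\label{det}
{\cal E}^l(Q):=D_\tau Q^l-\epsilon_l\Delta Q^l-N^l_jQ^j=0,\qquad N^l_j=\p N^l/\p w^j .
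\end{equation}
Its order is the highest order of the $x$-derivatives on which it depends.
Lie symmetries are those of the form
\begin{equation}\label{lie}
Q=\xi^0\psi_t+\xi^a\psi_a-\eta
\end{equation}
with real $\xi^0,\xi^a$ and with all coefficients depending only on $t,x,\psi,\psi^*$.

For $z\in\CC^n$ put $\delta_j(z)=\sum_Iz^I\p/\p w^j_I$. For $J=(j_1,\dots,j_k)$ define the
\emph{symbol}
\[
Q^l_J(z_1,\dots,z_k)=\delta_{j_1}(z_1)\cdots\delta_{j_k}(z_k)Q^l .
\]
It is a polynomial in $z_1,\dots,z_k$ whose coefficients are differential functions.
Its homogeneous part of degree $d$ is denoted by $[Q^l_J]_d$. Write $z^2=z\cdot z$ and
\[
z=z_1+\dots+z_k,\qquad \Omega^l_J=\epsilon_{j_1}z_1^2+\dots+\epsilon_{j_k}z_k^2-\epsilon_lz^2 .
\]
Apply $\delta_{j_1}(z_1)\cdots\delta_{j_k}(z_k)$ to~\eqref{det}. Since
$\delta_j(y)D_a=(D_a+y_a)\delta_j(y)$, the Leibniz rule gives
\begin{equation}\label{var}
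\begin{split}
&\Omega^l_JQ^l_J+\bigl(D_\tau-\epsilon_l(2z\cdot D+\Delta)\bigr)Q^l_J\\
&\qquad=\sum_{S}N^l_{jS}\,Q^j_{\bar S}-\sum_{S\ne\varnothing}Q^l_{j\bar S}(z_S+D,\,\cdot\,)\,N^j_S .
\end{split}
\end{equation}
Here $S\subset\{1,\dots,k\}$, $\bar S$ is its complement, and $z_S=\sum_{s\in S}z_s$.
A subscript $S$ or $\bar S$ of $N$ or $Q$ stands for the corresponding indices $j_s$, and the
suppressed arguments are the $z_s$ with $s\in\bar S$. In the last sum $D$ acts on $N^j_S$ only.

\head{Proposition.}{\it
Let $(Q^1,Q^2)$ be a solution of~\eqref{det} of order at most $m$, where $m\ge1$. The components
need not be conjugate. Put $r_l=[Q^l_l]_m$.

{\rm(a)} All symbols other than $Q^1_1$ and $Q^2_2$ with $k\ge1$ have degree at most $m-2$.
The coefficients of $r_l$ and of $[Q^l_l]_{m-1}$ depend only on $(t,x)$, and $z\cdot\p_xr_l(z)=0$.

{\rm(b)} If $k\ge1$ and $J\ne(l)$, then
\begin{equation}\label{res}
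\Omega^l_J\,[Q^l_J]_{m-2}=N^l_J\,\bigl(r_{j_1}(z_1)+\dots+r_{j_k}(z_k)-r_l(z)\bigr).
\end{equation}

{\rm(c)} Let $f$ be a polynomial in $u,v$ of degree at most $\ell\in\{2,3\}$. Give $w^j_I$ the weight
$|I|+2/(\ell-1)$ and functions of $(t,x)$ the weight zero. Then $Q^1,Q^2$ are polynomials in the
$w^j_I$ of weight at most $m+2/(\ell-1)$.}

\medskip\noindent{\it Proof.}
If $J\ne(l)$, then $\Omega^l_J$ is a nonzero quadratic form. Let $d_k$ be the largest degree of a
symbol with $k$ arguments, with $d_0=0$ and $\deg0=-\infty$.
For $k\ge2$, apply~\eqref{var} to a symbol of degree $d_k$. This gives
$d_k+2\le\max_{k'<k}d_{k'}$, so $d_k\le m-2$ by induction.
For $k=1$ and $J\ne(l)$, the right-hand side of~\eqref{var} has degree at most~$m$, which gives the
same bound. The inequality $d_2\le m-2$ says that the two highest parts of $Q^l_l$ do not depend
on the $w^j_I$. The terms of degree $m+1$ in~\eqref{var} with $J=(l)$ give $z\cdot\p_xr_l=0$.
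This proves~(a). The terms of degree $m$ with $J\ne(l)$ give~(b).

In case~(c), only $k'>k-\ell$ occur in the above maximum. Hence $d_k\le m-2(k-1)/(\ell-1)$ for
$k\ge1$, which is the assertion. \hfill$\square$

\medskip

In case (c), the operator ${\cal E}$ raises weights by at most $2$. The part that raises them by
exactly $2$ contains no derivatives with respect to the explicit variables $t,x$. At each
$(t,x)$ it is the operator ${\cal E}$ of the \emph{frozen system}, in which $f$ is replaced by its
part of degree~$\ell$ with the coefficients evaluated at that point. So the part of highest weight
of a solution of~\eqref{det} solves~\eqref{det} for each frozen system.

For $n=1$ we use the equivalence transformations (see~\cite{PKE})
\begin{equation}\label{equiv}
\begin{split}
&\tilde t=T(t),\quad \tilde x=\sqrt{T_t}\,x+X(t),\quad \tilde\psi=Z\psi+\Psi(t,x),\\
&Z=Y(t)\exp\Bigl(\frac{iT_{tt}}{8T_t}x^2+\frac{iX_t}{2\sqrt{T_t}}x\Bigr).
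\end{split}
\end{equation}
Here $T,X$ are real, $T_t>0$, and $Y\ne0$ and $\Psi$ are complex. They preserve the
class~\eqref{nls}, with $\tilde F=T_t^{-1}ZF+V_1(t,x)\psi+V_0(t,x)$ for certain $V_0,V_1$.
They preserve the order $m$ of a symmetry and multiply $r_1$ by~$T_t^{m/2}$.

\section{Result of classification}

Two equations with $n=1$ are distinguished:
\begin{gather}
i\psi_t+\psi_{xx}\pm|\psi|^2\psi=0,\label{cubic}\\
i\psi_t+\psi_{xx}+(\Re\psi)^2=0.\label{bous}
\end{gather}
By~\eqref{bous}, the function $y=\Re\psi$ solves the Boussinesq equation
$y_{tt}+(y_{xx}+y^2)_{xx}=0$.

\head{Theorem 1.}{\it
Let $F=F(t,x,\psi,\psi^*)$ be nonlinear.

{\rm1.} Every generalized symmetry of order at most two has the form~\eqref{lie} with complex
coefficients $\xi^0(t)$, $\xi^a(t,x)$. If $F$ is nonholomorphic, it is a Lie symmetry.

{\rm2.} If $n\ge2$, there are no generalized symmetries of order greater than two.

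{\rm3.} Let $n=1$, and let $Q$ be a generalized symmetry of order $m\ge3$. The set of $(t,x)$ where
$\p Q/\p(\p_x^m\psi)\ne0$ is open and nonempty. Near each point of a dense open subset of it, a
transformation~\eqref{equiv} maps equation~\eqref{nls} to~\eqref{cubic} or~\eqref{bous}.}

\medskip

For the class studied in~\cite{NP} we obtain the whole algebra $\Sigma$ of generalized
symmetries. Let $A^{\rm max}$ be the maximal Lie invariance algebra, which is listed in
Tables~1 and~2 of~\cite{NP}.

\head{Theorem 2.}{\it
Let $F=F(\psi,\psi^*)$ be nonlinear. Then $\Sigma=A^{\rm max}$, except in the cases of Table~{\rm1}.
In those cases $\Sigma\ne A^{\rm max}$, and $\Sigma$ is the space given in the table.}

\medskip\noindent
{\small{\bf Table 1.} Here $\kappa,\gamma\in\R$, $\sigma,\sigma_0,\psi_0,\beta\in\CC$ and
$\kappa\sigma\ne0$. The symmetry $H_m$ is the member of order $m$ of the corresponding hierarchy, and
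$\Sigma_0=\langle\psi_t,\,\psi_a,\,x_a\psi_b-x_b\psi_a\rangle_\CC$.
Cases 3--5 are given up to a complex affine change of~$\psi$.\par}

\begin{center}\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|l|l|}
\hline
&$n$&\hfil$F$&\hfil$\Sigma$\\ \hline
1&1&$\kappa|\psi-\psi_0|^2(\psi-\psi_0)+\gamma(\psi-\psi_0)$&
$A^{\rm max}\oplus\langle H_m:\ m\ge3\rangle_\R$\\ \hline
2&1&$\sigma^{-1}(\Re(\sigma\psi)+\gamma)^2+\sigma_0$&
$A^{\rm max}\oplus\langle H_m:\ m\ge4,\ 3\nmid m\rangle_\R$\\ \hline
3&any&$\sigma\psi^\beta$, \ $\beta\ne0,1$&
$\Sigma_0\oplus\langle(\beta-1)(t\psi_t+\frac12x_a\psi_a)+\psi\rangle_\CC$\\ \hline
4&any&$\sigma e^\psi$&$\Sigma_0\oplus\langle t\psi_t+\frac12x_a\psi_a+1\rangle_\CC$\\ \hline
5&any&$\sigma\psi\ln\psi$&
$\Sigma_0\oplus\langle e^{i\sigma t}\psi,\ e^{i\sigma t}(\psi_a+\frac\sigma2x_a\psi)\rangle_\CC$\\ \hline
6&any&any other holomorphic $F(\psi)$&$\Sigma_0$\\ \hline
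\end{tabular}
\end{center}

In Cases 3--6 the symmetry $i\psi_a$ is not a Lie symmetry. Affine $F$ lead to the different
problem of symmetry operators of linear equations, which we do not consider.

\section{Result of classification of the subclass {\boldmath$F=f(|\psi|)\psi$}}

If $f$ is not constant, then $F=f(|\psi|)\psi$ is nonlinear and nonholomorphic.
It satisfies $\psi F_\psi-\psi^*F_{\psi^*}=F$, so it appears in Table~1 only in Case~1 with
$\psi_0=0$.

\head{Corollary 1.}{\it
For nonconstant $f$, every generalized symmetry of $i\psi_t+\Delta\psi+f(|\psi|)\psi=0$ is a Lie
symmetry, unless $n=1$ and $f=\kappa|\psi|^2+\gamma$ with real $\kappa,\gamma$.
For $n\ge2$ the same holds after adding an arbitrary smooth complex potential $V(t,x)$ to~$f$.}

\medskip

Thus the lists of~\cite{KP} for $n=2$ already contain all generalized symmetries.
We can also count conservation laws. By these we mean real conserved densities of any order,
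modulo total divergences, with $\psi$ ranging over a disc that does not contain~$0$.

\head{Corollary 2.}{\it
Let $F=\kappa|\psi|^\gamma\psi$, where $\kappa,\gamma$ are real and nonzero and $(n,\gamma)\ne(1,2)$.
If $\gamma\ne4/n$, the space of local conservation laws has dimension $\frac12n(n+3)+2$ and is spanned
by mass, energy, momenta, angular momenta and the Galilei laws.
If $\gamma=4/n$, exactly two more are added, the dilation and pseudoconformal laws.}

\medskip\noindent{\it Proof.}
The equation is Hamiltonian. Hence $\varrho\mapsto i\,\delta\varrho/\delta\psi^*$ embeds the
conservation laws into $\Sigma$ \cite[Ch.~7]{Ol}, and $\Sigma=A^{\rm max}$ by Corollary~1.
By Cases~2.7 and~2.8 of~\cite{NP}, $A^{\rm max}$ is spanned by the images of the listed classical
laws and, if $\gamma\ne4/n$, by the dilation $\psi+\gamma(t\psi_t+\frac12x_a\psi_a)$.
The linearization of $i\,\delta\varrho/\delta\psi^*$ with respect to $\psi$ is skew-Hermitian.
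For the dilation, the Hermitian part of this linearization is $1-\gamma n/4\ne0$. \hfill$\square$

\section{Proof of the result of classification}

\head{Order at most two.}
Apply the Proposition with $m=2$. At each $(t,x)$, one of $f_{uu},f_{uv},f_{vv}$ is nonzero for
some~$\psi$. In the corresponding identity~\eqref{res}, the terms bilinear in $z_1,z_2$ give
$r_1=\alpha z^2$. If the derivative is $f_{uv}$ or $f_{vv}$, the terms quadratic in $z_2$ also give
$\alpha^*=-\alpha$. By~(a), $\alpha=\alpha(t)$ and
\[
Q=\alpha(\Delta u+f)+\xi^a(t,x)u_a-\eta(t,x,u,v).
\]
This is the form~\eqref{lie} with $\xi^0=-i\alpha$.
Identity~\eqref{res} with $l=1$ and $J=(1,1)$, $J=(2)$ gives
\begin{equation}\label{eta}
\eta_{uu}=0,\qquad \eta_v=\tfrac12(\alpha+\alpha^*)f_v .
\end{equation}

Let $F$ be nonholomorphic, and suppose that $\alpha+\alpha^*\ne0$ on an open set.
There $f_{uv}=f_{vv}=0$, so $f=h(t,x,u)+b(t,x)v$ with $b\ne0$ and $h_{uu}\not\equiv0$.
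Applying $\p_u\p_v$ to ${\cal E}^1(Q)=0$ gives $(\alpha+\alpha^*)\,b\,h_{uu}=0$, a contradiction.
Hence $\xi^0$ is real and $\eta_v=0$. The coefficient of $v_a$ in ${\cal E}^1(Q)$ is now
$f_v(\xi^a-\xi^{a*})$, so $\xi^a$ is real. This proves part~1 of Theorem~1.

\head{Order $m\ge3$: reduction to polynomials.}
By~(a), $r_1\not\equiv0$. We work on an arbitrary nonempty open set of points $(t,x)$ at which
$r_1\ne0$, and we shrink this set whenever convenient. In particular, we may assume that each of
finitely many given coefficients either vanishes identically or vanishes nowhere.

Fix $(t,x)$ and a real unit vector ${\bf e}$ with $\alpha=r_1({\bf e})\ne0$. Restrict all arguments of
symbols to $\CC{\bf e}$ and regard them as numbers. Then $r_1=\alpha z^m$ and $r_2=\hat\alpha z^m$,
where $\hat\alpha=\alpha^*$. Let $\omega=e^{2\pi i/3}$. Evaluate~\eqref{res} with $l=1$ at the zero
$(1,-1)$ of $\Omega^1_{12}$ and at the zero $(\omega,\omega^2)$ of $\Omega^1_{22}$:
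\begin{equation}\label{two}
f_{uv}\,\bigl(\alpha+(-1)^m\hat\alpha\bigr)=0,\qquad
f_{vv}\,\bigl((\omega^m+\omega^{2m})\hat\alpha-(-1)^m\alpha\bigr)=0 .
\end{equation}
Since $|\hat\alpha|=|\alpha|\ne0$, we conclude that
\begin{equation}\label{sign}
\alpha^*=-(-1)^m\alpha\ \ \text{if } f_{uv}\not\equiv0\text{ or }f_{vv}\not\equiv0,
\qquad 3\nmid m\ \ \text{if } f_{vv}\not\equiv0 .
\end{equation}

\head{Lemma 1.}{\it
There are coefficients depending only on $(t,x)$ such that
\[
f=f_0+f_1u+f_2v+Au^2+Buv+Cv^2+\kappa u^2v+\mu v^3 .
\]}

\noindent{\it Proof.}
It suffices to show that $f_{uuu}=f_{uvv}=f_{vvvv}=0$. For each of these derivatives we give a zero
of $\Omega^1_J$ at which the bracket in~\eqref{res} is nonzero. For the last two we may use the first
relation in~\eqref{sign}.

For $J=(1,1,1)$ take $(2,2,-1)$, and for $J=(1,2,2)$ take $(3,-2,-2)$. The bracket equals
$\mp\alpha\,(3^m-2^{m+1}-(-1)^m)$, which is nonzero for $m\ge3$.

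For $J=(2,2,2,2)$ take $z_s=-y_s$, where $y_1,\dots,y_5$ are the roots of $y^5-y^2-y-1$.
By Newton's formulas, their power sums satisfy $\pi_1=\pi_2=0$ and $\pi_m>0$ for $m\ge3$.
Thus $z=y_5$, $\Omega^1_J=-\pi_2=0$, and the bracket is $-\alpha\pi_m$. \hfill$\square$

\head{Lemma 2.}{\it
The coefficients $A$, $B$, $\kappa$ cannot all vanish on an open set.}

\medskip\noindent{\it Proof.}
Suppose they do. Let $\ell=3$ if $\mu\ne0$, and $\ell=2$ if $\mu\equiv0$; in the latter case $C\ne0$.
Pass to the frozen system and to the part of $Q$ of highest weight, divided by~$\alpha$.
Evaluate~\eqref{var} at the zero jet. All total derivatives vanish there, and the only nonzero
derivatives of $N$ are $N^1_{2\dots2}=\beta\ne0$ and $N^2_{1\dots1}=-\beta^*$, both of order~$\ell$.
By~\eqref{sign}, $r_1=z^m$ and $r_2=-(-z)^m$. Put
\[
\Phi(z_1,\dots,z_\ell)=\frac{z_1^m+\dots+z_\ell^m+(-z)^m}{z_1^2+\dots+z_\ell^2+z^2}.
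\]
By~\eqref{res}, $\Phi$ is a polynomial, $Q^2_{1\dots1}=-\beta^*\Phi$ and
$Q^1_{2\dots2}=\beta\Phi(-z_1,\dots,-z_\ell)$. Let $J$ consist of $\ell$ indices $1$ with arguments
$z_s$ and $\ell-1$ indices $2$ with arguments $y_s$. Then~\eqref{var} reads
\begin{equation}\label{four}
\Omega^1_JQ^1_J=|\beta|^2\bigl(\Phi(-z_1-\dots-z_\ell,-y_1,\dots,-y_{\ell-1})-\Phi(z_1,\dots,z_\ell)\bigr).
\end{equation}

Let $\ell=3$. Take $(z_1,z_2,z_3)=(0,3,3)$ and $y_1=y_2=-1$. Then $\Omega^1_J=0$, whereas the bracket
equals $(4^m+2-2\cdot3^m)/54>0$. This is a contradiction.

Let $\ell=2$. Then $\Omega^1_{112}=-2(z_1+y_1)(z_2+y_1)$. With $\theta=\frac12(1+(-1)^m)$ we have
$\Phi(0,0)=0$, $\Phi(1,0)=\Phi(0,-1)=\theta$ and $\Phi(-1,-y)=\theta+(\frac m2-\theta)y+O(y^2)$.
Hence~\eqref{four} gives
\[
Q^1_{112}(0,0,1)=-\tfrac\theta2|\beta|^2,\qquad
Q^1_{112}(1,0,0)=\bigl(\tfrac\theta2-\tfrac m4\bigr)|\beta|^2 .
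\]
Now take $l=1$ and $J=(1,1,1,1)$ in~\eqref{var}, with the arguments $(1,0,0,0)$, where
$\Omega^1_J=0$. We obtain
\[
0=3\beta^*\bigl(Q^1_{112}(0,0,1)+Q^1_{112}(1,0,0)\bigr)=-\tfrac34m\beta^*|\beta|^2,
\]
again a contradiction. \hfill$\square$

\head{$n\ge2$.}
By Lemma~2, there is a point where $f_{uu}\ne0$ or $f_{uv}\ne0$. We now use~\eqref{res} with
unrestricted real vectors. In the first case $\Omega^1_{11}=-2z_1\cdot z_2$, so
\begin{equation}\label{orth}
r_1(y+y')=r_1(y)+r_1(y')\quad\text{whenever } y\cdot y'=0 .
\end{equation}
In the second case $\Omega^1_{12}=-2z_2\cdot(z_1+z_2)$, so $r_1(y+y')+r_2(-y')=r_1(y)$ whenever
$y\cdot y'=0$. Setting $y=0$ gives $r_2(-y')=-r_1(y')$, and~\eqref{orth} follows again.

Replace $y'$ by $sy'$ in~\eqref{orth} and differentiate at $s=0$. This shows that $r_1$ is constant on
the unit sphere, which is connected. So $r_1=\alpha|y|^m$, and~\eqref{orth} gives
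$2^{m/2}\alpha=2\alpha$. This is impossible for $m\ge3$, which proves part~2 of Theorem~1.

\head{$n=1$: compatibility conditions.}
From now on a prime denotes the total derivative $D=D_x$, and $a=f_u$, $b=f_v$.
We write $P\sim\tilde P$ if $P-\tilde P\in\mathop{\rm Im}D$, and call $P$ \emph{conserved} if
$D_\tau P\sim0$. Functions of $(t,x)$ are equivalent to zero. For polynomials the relation $\sim$
can be checked degree by degree, and $P\sim0$ implies that the variational derivatives of $P$ vanish.

Let $R$ be the Fr\'echet derivative of $(Q^1,Q^2)$. Linearizing~\eqref{det} shows that
\[
R_\tau-[L,R],\qquad\text{where } L=\begin{pmatrix}D^2+a&b\\-b^*&-D^2-a^*\end{pmatrix},
\]
has order zero, with upper left entry $\rho=a_uQ^1+a_vQ^2$. The equation
\[
\Gamma_\tau+\Gamma(D^2+a+b\Gamma)+(D^2+a^*)\Gamma+b^*=0
\]
determines recursively a formal series $\Gamma=-\frac12b^*D^{-2}+\frac12(b^*)'D^{-3}+\cdots$.
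Put $G=\left(\begin{smallmatrix}1&0\\ \Gamma&1\end{smallmatrix}\right)$.
Then $\tilde L=G^{-1}(LG-G_\tau)$ is upper triangular, with diagonal entries $-D^2+\cdots$ in the
second position and
\[
M=D^2+a+l_2D^{-2}+l_3D^{-3}+\cdots,\qquad l_2=-\tfrac12bb^*,\quad l_3=\tfrac12b(b^*)',
\]
in the first. For $\tilde R=G^{-1}RG$ we have
$\tilde R_\tau-[\tilde L,\tilde R]=G^{-1}(R_\tau-[L,R])G$.
The lower left entry of this identity shows that $\tilde R_{21}=O(D^{-2})$.
The upper left entry then gives
\[
(\tilde R_{11})_\tau-[M,\tilde R_{11}]=\rho+O(D^{-2}),\qquad \tilde R_{11}=\alpha D^m+\cdots.
\]
Take the root $\Lambda=\tilde R_{11}^{1/m}=\lambda D+\lambda_0+\lambda_1D^{-1}+\cdots$, where
$\lambda^m=\alpha$, and write $E=\Lambda_\tau-[M,\Lambda]=\sum E_jD^{-j}$. Since
$\sum_s\Lambda^sE\Lambda^{m-1-s}=\rho+O(D^{-2})$, we have
\[
E_j=0\quad(j<m-1),\qquad m\lambda^mE_{m-1}=\lambda\rho .
\]
By (a), $\lambda=\lambda(t)$. Collecting powers of $D$ gives
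\begin{align}
&\lambda_\tau=2\lambda_0',\qquad D_\tau\lambda_0=2\lambda_1'+\lambda_0''-\lambda a',\label{e0}\\
&D_\tau\lambda_1=2\lambda_2'+\lambda_1'',\label{e1}\\
&D_\tau\lambda_2=2\lambda_3'+\lambda_2''+\lambda_1a'-\lambda l_2'+E_2,\label{e2}\\
&D_\tau\lambda_3=2\lambda_4'+\lambda_3''-\lambda_1a''+2\lambda_2a'-\lambda l_3'-2l_2\lambda_0'+E_3 .\label{e3}
\end{align}
If $\lambda_0'=0$, the next power gives
\begin{equation}\label{e4}
D_\tau\lambda_4\sim\lambda_1a'''-3\lambda_2a''+3\lambda_3a'+\lambda_1l_2'-2l_2\lambda_1'+E_4 .
\end{equation}
By~\eqref{e0}, $\lambda_0=\frac12\lambda_\tau x+\lambda_{00}(t)$ and
$\lambda_1=\frac12\lambda a+\phi(t,x)$ with $\phi_x=\frac12\lambda_{0,\tau}$.
Equations~\eqref{e1} and~\eqref{e2} then give, for some differential function $\Theta$,
\begin{equation}\label{cond}
D_\tau(\lambda a)=\Theta',\qquad D_\tau\Theta+2\lambda_{0,\tau}a\sim4E_2 .
\end{equation}
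The density $\lambda\rho$ is the derivative of the conserved density $\lambda a$ along the
symmetry~$Q$, so it is conserved. Therefore
\begin{equation}\label{err}
\lambda^mE_j\ \text{ is conserved for every } j\le m-1 .
\end{equation}

\head{$n=1$, $\kappa\ne0$.}
Write $a=2\kappa\hat u\hat v+W$, where $\hat u=u-u_0$, $\hat v=v-v_0$ and $u_0,v_0,W$ are functions
of $(t,x)$. The system takes the form
\[
\hat u_\tau=\hat u_{xx}+\hat f,\quad \hat v_\tau=-\hat v_{xx}-\hat g,\qquad
\hat f=\kappa\hat u^2\hat v+W\hat u+h(t,x,\hat v),
\]
with $h$ polynomial in $\hat v$. The first condition in~\eqref{cond} becomes
\[
-(\lambda\kappa)_x(\hat v\hat u_x-\hat u\hat v_x)+(\lambda\kappa)_\tau\hat u\hat v
+\lambda\kappa(\hat v\hat f-\hat u\hat g)\sim0 .
\]
Hence $\kappa_x=0$, and the remaining polynomial does not depend on $\hat u,\hat v$.
Setting $\hat u=0$ gives $h=0$, and then
$\hat g=\kappa\hat u\hat v^2+\bigl(W+(\lambda\kappa)_\tau/(\lambda\kappa)\bigr)\hat v$.
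Since $\hat g_{\hat v}=a^*$, we find that $\kappa$ is real and $v_0=u_0^*$.
After the shift $\psi\to\psi-u_0$ we therefore have
\begin{equation}\label{W1}
F=\kappa(t)|\psi|^2\psi+W(t,x)\psi,\qquad (\lambda\kappa)_\tau=(W^*-W)\lambda\kappa .
\end{equation}
Now $\Theta\sim4\lambda\kappa u_xv$, and~\eqref{W1} gives $D_\tau\Theta\sim4\lambda\kappa W_xuv$.
So $E_2\sim\kappa(\lambda W_x+\lambda_{0,\tau})uv$. As in the computation above, a density
$\chi(t,x)uv$ can be conserved only if $\chi_x=0$. By~\eqref{err},
\begin{equation}\label{W2}
\lambda W_{xx}+\tfrac12\lambda_{\tau\tau}=0 .
\end{equation}
Choose $T$ in~\eqref{equiv} so that $|\alpha|=1$, and $Y$ so that $\kappa=\pm1$.
By~\eqref{sign}, $\alpha$ is then constant. Relations~\eqref{W1} and~\eqref{W2}, applied to the
transformed equation, show that $W$ is real and affine in~$x$. Such a potential is removed
by~\eqref{equiv} with $T=t$, $X_{tt}=-2W_x$ and a suitable $Y$ of modulus one.
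We arrive at~\eqref{cubic}.

\head{$n=1$, $\kappa=0$.}
By Lemma~2, $(A,B)\ne(0,0)$. The first condition in~\eqref{cond} requires $2Af-Bg$ to be affine in
$u,v$. In particular,
\[
2A^2=BC^*,\qquad 2AB=BB^*,\qquad 2AC=BA^*,\qquad B\mu^*=0 .
\]
Thus $B=2A^*\ne0$, $\mu=0$, and $f=A^{-1}(Au+A^*v)^2$ plus an affine function.
By~\eqref{sign}, $3\nmid m$. So $m\ge4$ and $E_2=0$. We continue in four steps.

\medskip\noindent{\it Step 1: the coefficient $A$.}
Put $P=Au+A^*v$ and $\bar P=Au-A^*v$. Up to functions of $(t,x)$, we have $a=2P$ and
$\Theta=2\lambda\bigl(\bar P'-2(A_xu-A_x^*v)\bigr)$.
The quadratic part of the second condition in~\eqref{cond} is
$(A_x/A+A_x^*/A^*)P^2\sim0$. So $A_x=i\vartheta A$ with real $\vartheta$, and
$\Theta\sim-2i\vartheta\lambda a$. Furthermore,
\[
D_\tau(\vartheta\lambda a)\sim\vartheta_\tau\lambda a-\vartheta_x\Theta
\sim2\lambda\vartheta_{xx}\bar P+\chi(t,x)P
\]
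for some $\chi$. Hence~\eqref{cond} gives $\vartheta_{xx}=0$, that is,
$A=A_0(t)\exp\bigl(i\theta_2(t)x^2+i\theta_1(t)x\bigr)$ with real $\theta_1,\theta_2$.
A transformation~\eqref{equiv} replaces $A$ by $A/(T_tZ)$, so we can achieve $A=\frac12$.

Let $p=u+v$ and $q=u-v$, and let $p_j,q_j$ be their $j$th derivatives in~$x$.
Since $\lambda p$ is conserved, $f-g+\nu p$ is a function of $(t,x)$, where $\nu=\lambda_\tau/\lambda$.
A real shift of $p$ followed by an imaginary shift of $q$ brings the system to the form
\begin{equation}\label{pq}
p_\tau=q_2-\nu p,\qquad q_\tau=p_2+p^2+e(t,x)q+c(t,x).
\end{equation}
These shifts do not change $\nu$ or $e$.

\medskip\noindent{\it Step 2: $\nu=e=0$.}
For~\eqref{pq} we have $a=p+\frac12(e-\nu)$, $b=p-\frac12(e+\nu)$ and $b^*=p+\frac12(e+\nu)$.
Also $\Theta\sim0$, so~\eqref{cond} gives $\lambda_{0,\tau}=0$ and hence $\lambda_{\tau\tau}=0$.
Integrating~\eqref{e0}--\eqref{e2}, we obtain
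\begin{align*}
&\lambda_1=\tfrac\lambda2p+\phi_1,\qquad \lambda_2=\tfrac\lambda4(q_1-p_1)+\phi_2,\\
&\lambda_3=\tfrac\lambda4(p_2-q_2-p^2)+\tfrac\lambda8(e+\nu)q-\tfrac12\phi_1p+\phi_3 .
\end{align*}
Here the $\phi_j$ are functions of $(t,x)$, with $\phi_{1,x}=\frac\lambda4e_x$ and
$2\phi_{2,x}=\phi_{1,\tau}-\phi_{1,xx}$. Substitution into~\eqref{e3} gives
\[
E_3\sim\tfrac\lambda8(e-\nu)p^2+\chi_1(t,x)p+\chi_2(t,x)q .
\]
A density $\chi_0p^2+\chi_1p+\chi_2q$ can be conserved only if $\chi_0=\chi_2=0$. Indeed, its
$\tau$-derivative contains $2\chi_0pq_2$ and, once $\chi_0=0$, the term $\chi_2p^2$.
So~\eqref{err} gives $e=\nu$ and $\chi_2=0$. When $e=\nu$, the $q$-term of $\lambda_3$ is
$\frac14\lambda_\tau q$ and $\phi_{1,x}=0$, whence $\chi_2=\frac14\lambda\nu^2$.
Therefore $\nu=e=0$, and $\lambda$, $\lambda_0$ are constants.

It remains to prove that $c_{xx}=0$. Then an imaginary shift of $q$, affine in $x$, removes $c$.
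This leaves $F=2(\Re\psi)^2$, which is scaled to~\eqref{bous}.

\medskip\noindent{\it Step 3: $m\ge7$.}
Here $E_3=E_4=0$, $l_2=-\frac12p^2$ and $l_3=\frac12pp_1$.
The linear part of~\eqref{e3} is $-\frac12\phi_{1,\tau}p\sim-\phi_{1,\tau}p$.
So $\phi_1$ is constant and $\phi_2=\phi_2(t)$.
The terms of degree zero in~\eqref{e2} give $2\phi_{3,x}=\frac\lambda4c_x+\phi_{2,\tau}$.
Integrating~\eqref{e3}, we find, up to a function of $(t,x)$,
\[
\lambda_4=\tfrac\lambda4(q_3-p_3-pq_1+2pp_1)+\tfrac14\phi_1(3p_1-q_1)-\phi_2p .
\]
Hence $D_\tau\lambda_4\sim-(\frac\lambda4c_x+\phi_{2,\tau})p=-2\phi_{3,x}p$.
The linear part of the right-hand side of~\eqref{e4} is equivalent to $-3\phi_{3,x}p$.
So $\phi_{3,x}=0$, and $c_{xx}=0$.

\medskip\noindent{\it Step 4: $m=4,5$.}
We write symmetries in the components $(Q^+,Q^-)=(Q^1+Q^2,Q^1-Q^2)$. Then
\[
{\cal E}(Q)=\bigl(D_\tau Q^+-D^2Q^-,\ D_\tau Q^--D^2Q^+-2pQ^+\bigr).
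\]
The frozen system is~\eqref{pq} with $\nu=e=c=0$. Direct substitution shows that its determining
equations have the solutions
\begin{align*}
K_1&=(p_1,\ q_1),\qquad K_2=(q_2,\ p_2+p^2),\\
K_4&=\bigl((q_3+pq_1)',\ p_4+3pp_2+\tfrac32p_1^2+\tfrac12q_1^2+\tfrac23p^3\bigr),\\
K_5&=\bigl(p_5+\tfrac54(2pp_2+\tfrac32p_1^2+\tfrac12q_1^2+\tfrac13p^3)',\
q_5+\tfrac54(2pq_3+p_1q_2+p_2q_1+p^2q_1)\bigr).
\end{align*}
By~\eqref{two} and parts (a), (c) of the Proposition, a constant-coefficient homogeneous solution of
weight $j+2\ge3$ is determined by the coefficient of $\p_x^ju$ in $Q^1$, and it vanishes if $j=3$.
For the system with $c$ we have
\begin{align*}
{\cal E}(K_4)&=\bigl((c_{xxx}+c_xp)',\ c_xq_1\bigr),\\
{\cal E}(K_5)&=\bigl(\tfrac54(c_xq_1)',\ \p_x^5c+\tfrac54(2c_{xxx}p+c_{xx}p_1+c_x(p_2+p^2))\bigr).
\end{align*}
Both have weight at most $4$.

Let $k_4,k_5$ be the coefficients of $\p_x^4u$, $\p_x^5u$ in $Q^1$. They are not both zero, and they
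are constants because $\lambda$ and $\lambda_0$ are. Put $\tilde Q=Q-k_5K_5-k_4K_4$.
It has weight at most~$7$, and ${\cal E}(\tilde Q)$ has weight at most~$4$.
So its parts of weights $7,6,5$ vanish in turn, and its part of weight $4$ is $k_2(t,x)K_2$.
The coefficient of $u_{xxx}$ in ${\cal E}^1(\tilde Q)$ gives $k_{2,x}=0$.
The part of weight $3$ is then $k_1(t,x)K_1$. Thus
\[
Q=k_5K_5+k_4K_4+k_2(t)K_2+k_1(t,x)K_1+(s_1p+s_2q+s_5,\ s_3p+s_4q+s_6),
\]
where the $s_j$ are functions of $(t,x)$. Put $h=\frac54k_5c_x+k_{2,\tau}$.

In the first component of ${\cal E}(Q)=0$, the coefficients of $p^2$ and $p_2$ give $s_2=s_3=0$.
The coefficient of $q_2$ in the first component, and those of $p_2$ and $p^2$ in the second, give
\[
h-2k_{1,x}+s_1-s_4=0,\qquad h-2k_{1,x}+s_4-s_1=0,\qquad h+s_4-2s_1=0 .
\]
So $s_1=s_4=2k_{1,x}=h$. Finally, the coefficients of $q_1$, $p_1$ and $p$ in the first component give
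\[
h_x-k_{1,xx}-2s_{4,x}=0,\qquad k_4c_x+k_{1,\tau}=0,\qquad k_4c_{xx}+s_{1,\tau}=0 .
\]
The first equation says that $h_x=0$, that is, $k_5c_{xx}=0$. The other two say that $k_4c_{xx}=0$.
Hence $c_{xx}=0$, and Theorem~1 is proved.

\head{Equations with $F=F(\psi,\psi^*)$.}
Suppose that there is a symmetry of order $m\ge3$. Then $n=1$, and the coefficients in Lemma~1 are
constants. If $\kappa\ne0$, then~\eqref{W1} and~\eqref{W2} give
$\lambda_\tau=(W^*-W)\lambda$ and $\lambda_{\tau\tau}=0$. So $W$ is real, which is Case~1.
If $\kappa=0$, a constant scaling of $\psi$ gives $A=\frac12$. By Step~2, $f-g$ is then constant and
$f+g$ does not depend on $q$, which is Case~2. Conversely, the substitutions
\[
\tilde\psi=|\kappa|^{1/2}e^{-i\gamma t}(\psi-\psi_0),\qquad
\tilde\psi=\sigma\psi+\gamma-it\Re(\sigma\sigma_0)+\tfrac i2x^2\Im(\sigma\sigma_0)
\]
map Cases 1 and 2 to~\eqref{cubic} and~\eqref{bous}, respectively.

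Equation~\eqref{cubic} has a polynomial symmetry $H_m$ of each order $m\ge3$~\cite{FT}.
For~\eqref{bous} we use the Gel'fand--Dikii flows
${\cal L}_{t_m}=[({\cal L}^{m/3})_+,{\cal L}]$, where ${\cal L}=D^3+y_1D+y_0$.
They commute, are homogeneous, are nonzero for $3\nmid m$, and have the conserved densities
$y_1$ and $y_0$~\cite{Di}. Put
\[
p=2y_1,\qquad q_1=-2i\sqrt3\,(2y_0-y_1'),\qquad \tau=it_2/\sqrt3 .
\]
The flow with $m=2$ becomes $p_\tau=q_2$, $q_{1,\tau}=(p_2+p^2)'$.
The $m$th flow has the form $p_{t_m}=Q^+$, $q_{1,t_m}=(Q^-)'$, with $Q^\pm$ homogeneous of weight
$m+2$. By homogeneity no constant of integration arises, so $(Q^+,Q^-)$ solves~\eqref{det}.
It has order $m$ by part~(c) of the Proposition. The involution
$(Q^1,Q^2)\mapsto(Q^{2*},Q^{1*})$ preserves solutions of~\eqref{det}. Taking a real or imaginary part
with respect to it, we obtain a symmetry $H_m$ of order~$m$ for each $m\ge4$ with $3\nmid m$.

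Now let $Q$ be any symmetry of~\eqref{cubic} or~\eqref{bous} of order $m\ge3$.
By~\eqref{W1} or by Step~2, its leading coefficient $\alpha$ has zero derivatives wherever it is
nonzero, so it is constant. By~\eqref{sign}, $\alpha\in i^{m-1}\R$, and $3\nmid m$ in the case
of~\eqref{bous}. The same applies to $H_m$. So subtracting a real multiple of $H_m$ lowers the order
of~$Q$. Induction and part~1 of Theorem~1 give Cases 1 and~2 of Table~1.
For all other nonholomorphic $F$, Theorem~1 gives $\Sigma=A^{\rm max}$.

\head{Holomorphic case.}
Let $f=f(u)$. By the above, all symmetries have order at most two. By~\eqref{eta} they have the form
$Q=\xi^0(t)u_\tau+\xi^au_a-\eta^1u-\eta^0$, with complex coefficients depending on $(t,x)$.
What remains is the complex version of Dorodnitsyn's computation for the semilinear heat
equation~\cite{Do}. Splitting~\eqref{det} gives
\begin{gather*}
\xi^a=\tfrac12\xi^0_\tau x_a+\kappa_{ab}x_b+\chi^a(t),\qquad
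\eta^1=-\tfrac18\xi^0_{\tau\tau}x_ax_a-\tfrac12\chi^a_\tau x_a+\zeta(t),\\
(\eta^1u+\eta^0)f_u+(\xi^0_\tau-\eta^1)f=(\eta^1_\tau-\Delta\eta^1)u+\eta^0_\tau-\Delta\eta^0,
\end{gather*}
with constant $\kappa_{ab}=-\kappa_{ba}$. If $\eta^1=\eta^0=0$, then $Q\in\Sigma_0$.
Otherwise, differentiating the last equation twice gives
$(\eta^1u+\eta^0)f_{uuu}+(\xi^0_\tau+\eta^1)f_{uu}=0$.
So, after an affine change of $u$, we have $f=\sigma f_*+c_1u+c_0$, where $f_*$ is one of
$u^\beta$ ($\beta\ne0,1$), $e^u$, $\ln u$, $u\ln u$. For $\beta=2$ we also arrange that $c_1=0$.
Note that $\eta^1_a=0$ implies $\xi^0_{\tau\tau}=\chi^a_\tau=0$.

For $f_*=u^\beta$ we get $\xi^0_\tau=(1-\beta)\eta^1$. So $\eta^1$ is constant, and then
$\eta^0=0$ and $c_1=c_0=0$ (Case~3).
For $f_*=e^u$ we get $\eta^1=0$, so $\eta^0=-\xi^0_\tau$ is constant and $c_1=c_0=0$ (Case~4).
For $f_*=\ln u$ we get $\eta^0=0$, $\xi^0_\tau=\eta^1$ and $\sigma\eta^1=0$, so there is no extension.
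For $f_*=u\ln u$ we get $\eta^0=\xi^0_\tau=0$, $c_0=0$ and $\eta^1_\tau=\sigma\eta^1$, and $c_1$ is
removed by scaling $u$ (Case~5). This completes the proof of Theorem~2.

\end{document}
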